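\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ead}{e_{\mathrm{ad}}}

\begin{document}

\title[A short proof of differentiability in the CGM]{A short proof of differentiability of the shape function in the planar corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janjigian, Rassoul-Agha, and Sepp\"al\"ainen, building on an argument of OpenAI, showed that planar directed last-passage percolation with i.i.d.\ weights has a differentiable shape function inside the quadrant, provided the negative part of a weight has more than one moment and the positive part more than four. We give a short proof of this theorem that needs only more than two moments on the positive part. One argument covers all interior directions, including the edges of a percolation cone. It combines a polynomial rate of convergence to the shape function, a renewal estimate for paths in a strip, and a quadratic recursion for the crossing probabilities of boxes.
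\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Passage times and their limit shapes}
First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW}, gives random costs to the edges of a lattice and asks for the cheapest route between two points; see \cite{ADH}. Planar directed last-passage percolation (LPP), or the corner growth model, gives random weights to the vertices of $\Z^2$ and asks for the heaviest up-right route. In both models the optimal value grows linearly with the distance, at a deterministic rate that depends on the direction. For LPP this rate is the \emph{shape function} $g$. It is concave and homogeneous \cite{Mar04}, and it can be computed for special weights such as exponential ones \cite{Rost}.

\subsection{Regularity of the limit shape}
A concave function may have corners. Their absence is a hypothesis in much of the theory of Busemann functions and semi-infinite geodesics \cite{DH,GRS17}. For general weights it was long known only in special directions. A large atom at the extreme of the weight distribution creates a \emph{percolation cone} on which the shape is flat \cite{DL,Marchand}, and Auffinger and Damron \cite{AD} proved differentiability at the edges of this cone. The LPP version is in \cite{GRSext}.

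In 2026, OpenAI \cite{OAI} excluded corners in planar FPP with gamma weights. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS} carried that argument over to LPP with general i.i.d.\ weights. They assume a moment of order $p'>1$ on the negative part of a weight and of order $p''>4$ on the positive part. Their theorem is an input to their subsequent study of geodesics \cite{JRS2}. Section~1.4 of \cite{JRS2} also mentions a later improvement of the FPP results, which we have not consulted.

\subsection{Main result of this paper}
Theorem~\ref{thm:main} is the theorem of \cite{JRS} with $p''>4$ weakened to $p''>2$. This is the range anticipated in \cite[Section~8.3]{JRS}.

Our main purpose is the proof, which occupies Sections~\ref{sec:rate}--\ref{sec:renorm}. It does not use oriented percolation, a change of measure, nested grids, or the van den Berg--Kesten inequality. Unbounded weights enter through a single truncation, and the percolation cone is not a separate case. From the literature we take only the elementary properties of $g$, Martin's bound on greedy lattice animals, and the bounded differences inequality. Each is stated where it is first needed.

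\subsection{Sources of the argument}
The framework is that of \cite{OAI} and \cite{JRS}: paths are compared with the two extreme supporting functionals at a hypothetical corner. Two key observations also come from these papers. A corner makes sideways motion expensive relative to the average of the two functionals. Yet a slow drift to the correct side is almost free relative to one of them, and therefore heavy paths in a thin strip are rare. Our Proposition~\ref{prop:strip} is a version of \cite[Proposition~4.4]{JRS} in which the length of the path is not prescribed.

We depart from those papers in two ways. First, we prove the strip estimate by a renewal inequality for expectations, which leaves one endpoint of the path free at no extra cost. Second, we do not show directly that a corner forces a loss linear in the length $n$. A loss of order $n^{1-\delta}$ with small $\delta$ is much easier to obtain, and it already contradicts the rate of convergence to the shape function.

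The tools for this second step are familiar. The rate comes from skeleton counting in the manner of Alexander \cite{Ale} (see \cite{DK} for FPP under low moments), Martin's truncation \cite[Lemma~3.6]{Mar04}, and the path-crossing argument (compare \cite{AW}). Quadratic recursions with a vanishing error term are standard in percolation; see for example \cite{Gou}.

\subsection{How this paper was written}
The proof and the text were produced by Claude, an AI model. They have not been formalized in a proof assistant.

\subsection{Organization of the paper}
The model and the theorem are in Section~\ref{sec:setting}, and an outline of the proof is in Section~\ref{sec:strategy}. Section~\ref{sec:rate} establishes the rate of convergence and Section~\ref{sec:strip} the strip estimate. Section~\ref{sec:renorm} rules out corners. Section~\ref{sec:remarks} comments on the hypotheses.

\subsection{Notation and conventions}
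We write $\N=\{1,2,\dots\}$, $t^+=\max\{t,0\}$, $t^-=\max\{-t,0\}$, $e_1=(1,0)$, $e_2=(0,1)$, and $\ead=e_1-e_2$. Inequalities and integer parts of vectors are coordinatewise. The letter $C$ denotes finite constants that may change from line to line. They depend only on the weight distribution, its moment exponents, and the direction $\xi$ fixed in Section~\ref{sub:coords}. Our symbols agree with those of \cite{JRS} where possible.

\section{Setting and main result}\label{sec:setting}

\subsection{Corner growth model}
The weights $(\w_x)_{x\in\Z^2}$ are i.i.d.\ real random variables such that
\begin{enumerate}
\item[(A1)] $\w_0$ is not almost surely constant,
\item[(A2)] $\E[(\w_0^-)^{p'}]<\infty$ for some $p'>1$,
\item[(A3)] $\E[(\w_0^+)^{p''}]<\infty$ for some $p''>2$.
\end{enumerate}

The \emph{level} of $z=(z_1,z_2)\in\R^2$ is $\ell(z)=z_1+z_2$. A \emph{path} of length $n\ge0$ is a sequence $\pi=(x_0,\dots,x_n)$ in $\Z^2$ with steps in $\{e_1,e_2\}$. It lies in a set if all its vertices do, and it \emph{collects} the vertices $x_0,\dots,x_{n-1}$. Its displacement and weight are
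\[
\Delta\pi=x_n-x_0\qquad\text{and}\qquad W(\pi)=\sum_{i=0}^{n-1}\w_{x_i}.
\]
Both are additive under concatenation. For $u\le v$ in $\Z^2$, the \emph{last-passage time} $L_{u,v}$ is the largest weight of a path from $u$ to $v$. The \emph{geodesic} from $u$ to $v$ is the lexicographically first path that attains it.

\subsection{Differentiability of the shape function}
Assumptions (A2) and (A3) imply $\E|\w_0|<\infty$ and $\int_0^\infty\P(\w_0>t)^{1/2}\,dt<\infty$. Under these two conditions, by \cite[Propositions~2.1 and~2.2, Lemma~3.5(iii)]{Mar04}, the function
\begin{equation}\label{eq:g}
g(z)=\sup_{N\in\N}\frac1N\,\E L_{0,\lfloor Nz\rfloor},\qquad z\in\R^2_{\ge0},
\end{equation}
is the almost sure limit of $N^{-1}L_{0,\lfloor Nz\rfloor}$. It is finite, concave, positively $1$-homogeneous, and symmetric in the two coordinates, and it satisfies $g(z)\ge\ell(z)\,\E\w_0$.

\begin{theorem}\label{thm:main}
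If {\rm(A1)--(A3)} hold, then $g$ is differentiable at every point of $\R^2_{>0}$.
\end{theorem}

\subsection{Coordinates and supporting functionals}\label{sub:coords}
By homogeneity it suffices to consider a point $\xi=(\xi_1,1-\xi_1)$ with $0<\xi_1<1$, which we now fix. Put
\[
r(z)=z_1-\xi_1\ell(z),\qquad\text{so that}\qquad z=\ell(z)\,\xi+r(z)\,\ead .
\]
One step of a path changes $r$ by less than $1$. On the lattice points of one level, the values of $r$ form a translate of $\Z$.

The function $\hat g(h)=g(\xi+h\ead)$ is finite and concave on $[-\xi_1,1-\xi_1]$. Let $a_-\ge a_+$ be its left and right derivatives at $0$. Set $a=(a_-+a_+)/2$ and $\varsigma=(a_--a_+)/2\ge0$, and define the linear functionals
\[
f=g(\xi)\,\ell+a\,r\qquad\text{and}\qquad f_\pm=g(\xi)\,\ell+a_\pm r=f\mp\varsigma r .
\]
Homogeneity gives
\begin{equation}\label{eq:hom}
g(y)=\ell(y)\,\hat g\bigl(r(y)/\ell(y)\bigr)\qquad\text{for }y\in\R^2_{\ge0}\setminus\{0\}.
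\end{equation}
Hence $g$ is differentiable at $\xi$ exactly when $\varsigma=0$.

\begin{lemma}\label{lem:support}
The following statements hold.
\begin{enumerate}
\item[(a)] $g\le f_\pm$ on $\R^2_{\ge0}$.
\item[(b)] For each $\eta>0$ there is $h_0>0$ such that every $y\in\R^2$ with $0\le r(y)\le h_0\ell(y)$ lies in $\R^2_{\ge0}$ and satisfies $f_+(y)-g(y)\le\eta\,r(y)$.
\item[(c)] $f(y)-g(y)\le C|r(y)|$ for all $y\in\R^2_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hom}, each part is a statement about $\hat g$. Part (a) says that $\hat g$ lies below its two one-sided tangents at $0$. Part (b) is the definition of $a_+$, with $h_0\le1-\xi_1$. For part (c), $\hat g$ lies above its chords from $0$ to the two ends of its domain, so $\hat g(h)\ge\hat g(0)-C|h|$.
\end{proof}

\subsection{Deficit of a path}
The \emph{deficit} of a path $\pi$ is
\[
D(\pi)=f(\Delta\pi)-W(\pi).
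\]
It is additive under concatenation and may have either sign. Since $\min\{f_-,f_+\}=f-\varsigma|r|$, we have
\begin{equation}\label{eq:min}
D(\pi)-\varsigma|r(\Delta\pi)|=\min\{f_-(\Delta\pi),f_+(\Delta\pi)\}-W(\pi).
\end{equation}

\section{Strategy of the proof}\label{sec:strategy}

Suppose that $\varsigma>0$. Consider boxes aligned with $\xi$, of width $w$ in the coordinate $r$ and length $n$ in the coordinate $\ell$. Call such a box \emph{open} if some path crosses it lengthwise with deficit below $\varsigma w/8$. We estimate the probability of this event in two ways.

\smallskip
\emph{Short boxes are open.} A geodesic of length $m$ falls short of $g$ by $O(m^{1-\alpha})$ on average, for some $\alpha>0$ (Section~\ref{sec:rate}). A chain of geodesics of length about $w/4$ therefore crosses the box with deficit $O(nw^{-\alpha})$. So the box is very likely open when $w\le n\ll w^{1+\alpha}$.

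\smallskip
\emph{Paths in a strip gain almost nothing.} With high probability, every path in a strip of width $w$ that has an endpoint on a given level satisfies $D(\pi)\ge\varsigma|r(\Delta\pi)|-o(w)$ (Section~\ref{sec:strip}). Otherwise a traveler could drift slowly sideways, inspect one fresh strip after another, and beat the shape function by using the strips that contain a heavy path.

\smallskip
\emph{Renormalization.} Cut a box of width $Kw$ and length $(K+2)n$ into $K+2$ layers. In each layer, a crossing either moves sideways by $w/4$ and pays for it, or crosses a small box of width $w$. Apart from an error controlled by the strip estimate, the large box can be open only if two different layers contain open small boxes. Starting from one very long box, we find that boxes of width $K^kw_0$ and length $(K+2)^kn_0$ are unlikely to be open, for every $k$ (Section~\ref{sec:renorm}).

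\smallskip
\emph{Conclusion.} When $K+2<K^{1+\alpha}$ and $k$ is large, these boxes are short in the above sense. The two estimates then contradict each other.

\section{Rate of convergence}\label{sec:rate}

This section does not involve $\xi$. Let $T_n=\{z\in\Z^2_{\ge0}:\ell(z)\le n\}$.

\begin{proposition}\label{prop:rate}
There is $\alpha\in(0,1)$ such that for all $n\in\N$,
\begin{align}
\max_{z\in T_n}\E\bigl[(g(z)-L_{0,z})^+\bigr]&\le Cn^{1-\alpha},\label{eq:lower}\\
\E\Bigl[\max_{z\in T_n}\bigl(L_{0,z}-g(z)\bigr)\Bigr]&\le Cn^{1-\alpha}.\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
Fix $n$ and put $M=n^{1/4}$. Let $\bar L$ denote last-passage times for the truncated weights $\bar\w_x=\max\{-M,\min\{\w_x,M\}\}$, and let $\phi(z)=\E\bar L_{0,z}$.

\medskip
\emph{1. Truncation.} Let $R_k$ be the largest sum of $(\w_x-M)^+$ over the vertices collected by a path of length $k$ from $0$. Let $U_z$ be the sum of $(\w_x+M)^-$ over the vertices collected by the $\bar\w$-geodesic from $0$ to $z$. Since $\w_x=\bar\w_x+(\w_x-M)^+-(\w_x+M)^-$,
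\begin{equation}\label{eq:sandwich}
\bar L_{0,z}-U_z\le L_{0,z}\le\bar L_{0,z}+R_k\qquad\text{for }k\in\N,\ z\in T_k .
\end{equation}

We use Martin's bound on greedy lattice animals \cite[Proposition~3.4(i)]{Mar04}. For i.i.d.\ nonnegative variables $(Y_x)_{x\in\Z^2}$, the largest sum of $Y_x$ over a connected set of $k$ sites containing $0$ has mean at most $ck\int_0^\infty\P(Y_0>t)^{1/2}\,dt$, with a universal constant $c$. By (A3), this gives $\E R_k\le CkM^{1-p''/2}$.

With the other weights held fixed, the indicator that the $\bar\w$-geodesic collects $x$ is nondecreasing in $\w_x$, whereas $(\w_x+M)^-$ is nonincreasing. The two variables thus have nonpositive covariance. Summing over $x$ and using (A2), we get $\E U_z\le\ell(z)\,\E[(\w_0+M)^-]\le C\ell(z)M^{1-p'}$.

With $\gamma=\min\{p'-1,\,p''/2-1\}>0$ and $\delta=CM^{-\gamma}$, we have shown that
\begin{equation}\label{eq:errors}
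\E R_k\le k\delta\qquad\text{and}\qquad \E U_z\le k\delta\qquad\text{for }k\in\N,\ z\in T_k .
\end{equation}

\medskip
\emph{2. Concentration.} Suppose that $Y$ is a function of at most $k$ independent random elements, and that altering one of them alters $Y$ by at most $2M$. The bounded differences inequality \cite[Theorem~6.2 and its proof]{BLM} states that $\E e^{\lambda(Y-\E Y)}\le e^{\lambda^2kM^2/2}$ for all real $\lambda$. If $Y_1,\dots,Y_J$ are such variables, not necessarily independent, then Jensen's inequality gives $\lambda\,\E\max_j(Y_j-\E Y_j)\le\log J+\lambda^2kM^2/2$ for $\lambda>0$. Optimizing over $\lambda$,
\begin{equation}\label{eq:max}
\E\Bigl[\max_{j\le J}\,(Y_j-\E Y_j)\Bigr]\le M\sqrt{2k\log J}.
\end{equation}
We take as one random element the collection of all weights on one level. A path collects at most one vertex per level, so \eqref{eq:max} applies with $k=n$ to the variables $\pm\bar L_{0,z}$, $z\in T_n$. There are at most $(n+2)^2$ of them, and so
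\begin{equation}\label{eq:conc}
\E\Bigl[\max_{z\in T_n}|\bar L_{0,z}-\phi(z)|\Bigr]\le\sigma,\qquad\text{where }\sigma=2M\sqrt{n\log(n+2)} .
\end{equation}

\medskip
\emph{3. The mean is concave on each level.} Let $y\in\N^2$. Compare the $\bar\w$-geodesic from $0$ to $y+\ead$ with the one from $\ead$ to $y$. The difference of their first coordinates goes from $-1$ to $1$ and changes by at most $1$ per level, so they share a vertex. Exchanging their continuations from that vertex gives
\[
\bar L_{0,y+\ead}+\bar L_{\ead,y}\le\bar L_{0,y}+\bar L_{\ead,y+\ead}.
\]
Taking expectations, $\phi(y+\ead)+\phi(y-\ead)\le2\phi(y)$. By Jensen's inequality for the piecewise linear interpolation of $\phi$ along a level,
\begin{equation}\label{eq:jensen}
\sum_{i=1}^N\phi(y^i)\le N\phi(z)
\end{equation}
whenever $z,y^1,\dots,y^N\in\Z^2_{\ge0}$ lie on one level and $\sum_iy^i=Nz$.

\medskip
\emph{4. The mean is close to $g$.} Let $z\in T_n$ and $N\in\N$. The variable $\bar L_{0,Nz}$ is the maximum of $\sum_{i=1}^N\bar L_{v^{i-1},v^i}$ over the sequences $0=v^0\le v^1\le\dots\le v^N=Nz$ with $\ell(v^i)=i\,\ell(z)$. There are at most $(n+1)^N$ sequences. Each sum has mean at most $N\phi(z)$, by \eqref{eq:jensen}, and satisfies the hypothesis of step 2 with $k=Nn$. Thus \eqref{eq:max} gives $\phi(Nz)\le N\phi(z)+N\sigma$. By \eqref{eq:sandwich} and \eqref{eq:errors},
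\[
\E L_{0,Nz}\le N\bigl(\phi(z)+\sigma+n\delta\bigr)\qquad\text{and}\qquad\phi(z)\le\E L_{0,z}+n\delta .
\]
In view of \eqref{eq:g}, these inequalities imply
\begin{equation}\label{eq:mean}
|g(z)-\phi(z)|\le\sigma+n\delta\qquad\text{for }z\in T_n .
\end{equation}

By \eqref{eq:sandwich}, \eqref{eq:errors}, \eqref{eq:conc}, and \eqref{eq:mean}, the left sides of \eqref{eq:lower} and \eqref{eq:upper} are at most $2\sigma+2n\delta$. This is at most $Cn^{1-\alpha}$ with $\alpha=\min\{1/5,\gamma/4\}$.
\end{proof}

\section{Paths localized in a strip}\label{sec:strip}

A \emph{strip} of width $w\in\N$ is a set $S=\{z\in\Z^2:\rho\le r(z)\le\rho+w\}$ with $\rho\in\R$. Given $\e>0$, we say that a level $I\in\Z$ is \emph{$\e$-regular for $S$} if
\begin{equation}\label{eq:regular}
D(\pi)\ge\varsigma|r(\Delta\pi)|-\e w
\end{equation}
for every path $\pi$ in $S$, of any length, that starts or ends on level $I$. Let $\beta_\e(w)$ be the supremum, over all levels $I$ and all strips $S$ of width $w$, of the probability that $I$ is not $\e$-regular for $S$.

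\begin{proposition}\label{prop:strip}
For every $\e>0$, $\beta_\e(w)\to0$ as $w\to\infty$.
\end{proposition}

\begin{proof}
Call $X(\pi)=W(\pi)-f_+(\Delta\pi)$ the \emph{gain} of $\pi$. It is additive under concatenation.

\medskip
\emph{1. Reduction by symmetry.} We claim that it suffices to prove, for every $\xi$ and $\e$, that
\begin{equation}\label{eq:goal}
\lim_{w\to\infty}\ \sup_{S,I}\ \P\{\text{some path in $S$ starting on level $I$ has gain}>\e w\}=0 .
\end{equation}
By \eqref{eq:min}, a path violates \eqref{eq:regular} only if its weight exceeds $f_+(\Delta\pi)+\e w$ or $f_-(\Delta\pi)+\e w$. Interchanging the coordinate axes turns the second case into the first, for the mirror image of $\xi$.

It remains to deal with paths that end on level $I$. Let $\pi=(x_0,\dots,x_n)$ be such a path in $S$, with $n\ge1$ and last step $e$. The path
\[
(-x_{n-1},\dots,-x_0,-x_0+e)
\]
starts on level $1-I$ and has the same displacement as $\pi$. Its weight in the i.i.d.\ environment $(\w_{-x})_{x\in\Z^2}$ equals $W(\pi)$. It lies in the strip $\{-\rho-w-1\le r\le-\rho+1\}$ of width $w+2$. Since $\e w\ge\frac\e3(w+2)$, this case also follows from \eqref{eq:goal}.

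\medskip
\emph{2. Connectors.} Fix $\eta>0$. Take $h_0$ from Lemma~\ref{lem:support}(b) and an integer $m\ge6/h_0$. Let $w\ge m$, and let $Q$ be the half-plane $\{z\in\Z^2:r(z)\ge-w\}$.

Consider a lattice point $u$ on level $mw$ with $w\le r(u)\le5w$. Write $u=y^1+\dots+y^m$, where each $y^j$ is a lattice point on level $w$ with first coordinate $\lfloor u_1/m\rfloor$ or $\lceil u_1/m\rceil$. Then $|r(y^j)-r(u)/m|<1\le w/m$, and hence
\[
0\le r(y^j)\le6w/m\le h_0\,\ell(y^j).
\]
In particular $y^j\ge0$. The \emph{connector} $\kappa_u$ is the path from $0$ to $u$ obtained by concatenating the geodesics between consecutive partial sums of the $y^j$. These geodesics have length $w$ and start at points with $r\ge0$, so $\kappa_u$ lies in $Q$. Its gain depends only on the weights below level $mw$. By \eqref{eq:lower} and Lemma~\ref{lem:support}(b),
\begin{equation}\label{eq:connector}
\E X(\kappa_u)\ge-\sum_{j=1}^m\bigl(Cw^{1-\alpha}+\eta\,r(y^j)\bigr)\ge-Cmw^{1-\alpha}-5\eta w\ge-6\eta w .
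\end{equation}
The last inequality holds for all $w$ above a threshold that depends on $\eta$ but not on $u$. From now on $w$ is above this threshold.

\medskip
\emph{3. Inspecting one strip.} Let $S$ and $I$ be given. After a lattice translation we may assume that $I=mw$ and $w\le\rho<w+1$. Then $w\le r<3w$ on $S$. Fix a lattice point $u^*$ on level $mw$ with $4w\le r(u^*)\le5w$.

Fix $n\in\N$. List the finitely many paths in $S$ that start on level $mw$ and have length between $1$ and $n$, with shorter paths before longer ones. Let $A_n$ be the event that some listed path has gain greater than $\e w$. On $A_n$, let $\pi$ be the first such path. On $A_n^c$, let $\pi$ be the path of length zero at $u^*$. Denote the first and last vertices of $\pi$ by $u$ and $v$. In both cases $u$ has a connector, $\pi$ lies in $Q$, and $v+Q\subset Q$.

\medskip
\emph{4. The renewal inequality.} For $x\in\Z^2$ and $N\in\N$, let $Z_N(x)$ be the largest gain of a path in $x+Q$ that starts at $x$ and has length at most $N$. Its mean $V_N$ does not depend on $x$. By Lemma~\ref{lem:support}(a) and \eqref{eq:upper},
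\begin{equation}\label{eq:V}
0\le V_N\le CN^{1-\alpha}.
\end{equation}
Following first $\kappa_u$, then $\pi$, and then an optimal path for $Z_N(v)$, we obtain
\begin{equation}\label{eq:concat}
Z_{N+mw+n}(0)\ge X(\kappa_u)+\e w\,\mathbf 1_{A_n}+Z_N(v).
\end{equation}

To take expectations, let $\pi'$ be a possible value of $\pi$, with first vertex $u'$ and last vertex $v'$. The event $\{\pi=\pi'\}$ depends only on weights in $S$ on levels $\ge mw$. It is therefore independent of $X(\kappa_{u'})$. It is also independent of $Z_N(v')$, for one of the following two reasons.
\begin{itemize}
\item If $\pi'$ has positive length, then no earlier path on the list is longer than $\pi'$. So the event depends only on weights below level $\ell(v')$, and $Z_N(v')$ uses none of these.
\item If $\pi'$ has length zero, then $v'=u^*$. So $Z_N(v')$ uses only weights in $u^*+Q\subset\{r\ge3w\}$, which is disjoint from $S$.
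\end{itemize}
Summing over $\pi'$ and using \eqref{eq:connector}, we get $\E X(\kappa_u)\ge-6\eta w$ and $\E Z_N(v)=V_N$. Thus \eqref{eq:concat} yields
\[
V_{N+mw+n}\ge V_N+w\bigl(\e\,\P(A_n)-6\eta\bigr)\qquad\text{for every }N\in\N .
\]
If the last term were positive, iteration would make $V_N$ grow linearly along an arithmetic progression, contrary to \eqref{eq:V}. Hence $\P(A_n)\le6\eta/\e$.

Letting $n\to\infty$ shows that the probability in \eqref{eq:goal} is at most $6\eta/\e$ for all large $w$, uniformly in $S$ and $I$. Since $\eta>0$ was arbitrary, \eqref{eq:goal} follows.
\end{proof}

\section{Renormalization and proof of the nonexistence of corners}\label{sec:renorm}

Throughout this section we assume, for a contradiction, that $\varsigma>0$.

\subsection{Open boxes}
A \emph{box} of width $w$ and length $n\in\N$ is a set $\{z\in S:I\le\ell(z)\le I+n\}$, where $S$ is a strip of width $w$ and $I\in\Z$. A \emph{crossing} is a path in the box from level $I$ to level $I+n$. The box is \emph{open} if it has a crossing $\pi$ with
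\[
D(\pi)<\varsigma w/8 .
\]
This event depends only on the weights on levels $I,\dots,I+n-1$. Let $q(w,n)$ be the supremum of its probability over all boxes of width $w$ and length $n$.

With $\alpha$ from Proposition~\ref{prop:rate}, fix $K\in\N$ so large that
\begin{equation}\label{eq:K}
1+2/K<K^\alpha .
\end{equation}
Set $\e=\varsigma/(16K)$. From here on, \emph{regular} means $\e$-regular, and $\beta=\beta_\e$.

\begin{lemma}[short boxes]\label{lem:short}
For $w\ge4$ and $n\in\N$,
\[
q(w,n)\ge1-C(1+n/w)\,w^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor w/4\rfloor$ and $J=\lceil n/m\rceil\le1+8n/w$. For $0\le j\le J$ put $t_j=\min\{jm,n\}$ and $v^j=(\lfloor\xi_1t_j\rfloor,\,t_j-\lfloor\xi_1t_j\rfloor)$. Then $v^{j-1}\le v^j$ and $-1<r(v^j)\le0$. Let $\pi$ be the concatenation of the geodesics between consecutive points $v^j$. Along $\pi$ we have $|r|\le m+1\le w/2$, so $\pi$ crosses the box $\{0\le\ell\le n,\ |r|\le w/2\}$.

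Each increment $y^j=v^j-v^{j-1}$ has $|r(y^j)|<1$, so $f(y^j)\le g(y^j)+C$ by Lemma~\ref{lem:support}(c). Hence \eqref{eq:lower} gives
\[
\E[D(\pi)^+]\le\sum_{j=1}^J\Bigl(C+\E\bigl[(g(y^j)-L_{0,y^j})^+\bigr]\Bigr)\le C(1+n/w)\,w^{1-\alpha}.
\]
Markov's inequality for the event $\{D(\pi)\ge\varsigma w/8\}$ completes the proof.
\end{proof}

\begin{lemma}[long boxes]\label{lem:long}
For each $w\in\N$, $\ \limsup_{n\to\infty}q(w,n)\le2\beta(w)$.
\end{lemma}

\begin{proof}
By (A1) there is $c>0$ such that $\theta=\P(\w_0\le\E\w_0-c)>0$. Choose $m\in\N$ with $cm\ge(|a|+\varsigma)w$. Given a box between levels $I$ and $I+n$, form $\lfloor n/m\rfloor$ disjoint groups of $m$ consecutive levels among $I,\dots,I+n-1$. Call a group \emph{poor} if all vertices of the box on its levels have weight at most $\E\w_0-c$. The groups are poor independently, each with probability at least $\theta^{m(w+1)}$.

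Suppose that some group is poor and that levels $I$ and $I+n$ are regular for the strip of the box. In any crossing, the segment of length $m$ that collects the vertices of the poor group has deficit at least
\[
m\,g(\xi)-|a|w-m(\E\w_0-c)\ge cm-|a|w\ge\varsigma w,
\]
where we used $g(\xi)\ge\E\w_0$. By \eqref{eq:regular}, the parts of the crossing before and after this segment each have deficit at least $-\e w$. The total is at least $(\varsigma-2\e)w\ge\varsigma w/8$, so the box is not open. Therefore
\[
q(w,n)\le2\beta(w)+\bigl(1-\theta^{m(w+1)}\bigr)^{\lfloor n/m\rfloor}.\qedhere
\]
\end{proof}

\subsection{Passing from one scale to the next}

\begin{lemma}\label{lem:recursion}
Let $\Gamma=2K^2(K+2)^2$. For all $w,n\in\N$,
\[
q\bigl(Kw,(K+2)n\bigr)\le\Gamma\,q(w,n)^2+(K+3)\,\beta(Kw).
\]
\end{lemma}

\begin{proof}
Consider a box of length $(K+2)n$ in the strip $S=\{\rho\le r\le\rho+Kw\}$, starting on level $I$. The $K+3$ levels $I+jn$, $0\le j\le K+2$, cut it into $K+2$ \emph{layers}. Cover each layer by the $2K-1$ \emph{small boxes} of width $w$ and length $n$ given by
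\[
\rho+iw/2\le r\le\rho+iw/2+w,\qquad0\le i\le2K-2 .
\]
Every subinterval of $[\rho,\rho+Kw]$ of length at most $w/2$ is contained in one of these ranges of $r$. We claim that the large box is not open if
\begin{enumerate}
\item[(i)] all $K+3$ cutting levels are regular for $S$, and
\item[(ii)] at most one layer contains an open small box.
\end{enumerate}

Assume (i) and (ii), and take a crossing of the large box. Let $\pi$ be its piece in one layer, and let $x$ be the first vertex of $\pi$. The error term in \eqref{eq:regular} for the strip $S$ is $\e Kw=\varsigma w/16$. In particular, $D(\pi)\ge-\varsigma w/16$. If the layer contains no open small box, then in fact $D(\pi)\ge\varsigma w/8$, as the following two cases show.

\smallskip
\emph{Case 1: some vertex $y$ of $\pi$ has $|r(y)-r(x)|>w/4$.} Split $\pi$ at $y$. The first part starts on a regular level and the second part ends on one. Applying \eqref{eq:regular} to both parts,
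\[
D(\pi)\ge\Bigl(\frac{\varsigma w}4-\frac{\varsigma w}{16}\Bigr)-\frac{\varsigma w}{16}=\frac{\varsigma w}8 .
\]

\emph{Case 2: there is no such vertex.} The values of $r$ along $\pi$ lie in an interval of length at most $w/2$, so $\pi$ is a crossing of a small box. That box is not open, and so $D(\pi)\ge\varsigma w/8$.

\smallskip
Adding over the layers, the whole crossing has deficit at least
\[
(K+1)\,\frac{\varsigma w}8-\frac{\varsigma w}{16}\ge\frac{\varsigma Kw}8 .
\]
This proves the claim.

Condition (i) fails with probability at most $(K+3)\beta(Kw)$. Two small boxes in different layers are open independently, because they use the weights on disjoint sets of levels. There are $\binom{K+2}2(2K-1)^2\le\Gamma$ such pairs, so (ii) fails with probability at most $\Gamma q(w,n)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $q_0=1/(2\Gamma)<1$. By Proposition~\ref{prop:strip} there is an integer $w_0\ge4$ such that
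\[
(K+3)\,\beta(w)\le q_0/2\qquad\text{for all }w\ge w_0 .
\]
Then $2\beta(w_0)<q_0$, so Lemma~\ref{lem:long} provides $n_0\in\N$ with $q(w_0,n_0)\le q_0$. Put
\[
w_k=K^kw_0\qquad\text{and}\qquad n_k=(K+2)^kn_0 .
\]
If $q(w_k,n_k)\le q_0$, then Lemma~\ref{lem:recursion} gives $q(w_{k+1},n_{k+1})\le\Gamma q_0^2+q_0/2=q_0$. By induction, $q(w_k,n_k)\le q_0$ for all $k\ge0$.

On the other hand, Lemma~\ref{lem:short} and \eqref{eq:K} give
\[
1-q(w_k,n_k)\le C\Bigl(1+\frac{n_0}{w_0}\Bigr)\Bigl(\frac{1+2/K}{K^\alpha}\Bigr)^{k}\longrightarrow0\qquad\text{as }k\to\infty .
\]
This is a contradiction. Hence $\varsigma=0$, and $g$ is differentiable at $\xi$. Since $\xi_1\in(0,1)$ was arbitrary and $g$ is homogeneous, the theorem is proved. \qed

\section{Remarks on the proof}\label{sec:remarks}

\subsection{Moment assumptions}
Apart from the basic properties of $g$, assumptions (A2) and (A3) are used only in step 1 of the proof of Proposition~\ref{prop:rate}. Any exponent $\alpha>0$ there is enough, because $K$ is chosen afterwards.

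The condition $p''>2$ cannot be replaced by $p''=2$, since a finite second moment does not guarantee that $g$ is finite \cite[Theorem~5]{GGN}. We do not treat the borderline laws that satisfy $\E|\w_0|<\infty$ and $\int_0^\infty\P(\w_0>t)^{1/2}\,dt<\infty$ but fail (A2) or (A3). For those laws our truncation does not give a polynomial rate.

\subsection{Inclusion of the flat segment}
The change of measure in \cite{JRS} bounds the length at which crossings of width $w$ become rare by $w^3$. It works by raising weights, so it requires $\xi$ to lie outside the percolation cone. The recursion of Lemma~\ref{lem:recursion} needs no such bound: it can start from a single box of any finite length. Lemma~\ref{lem:long} supplies that box in every direction, using only (A1) and $g(\xi)\ge\E\w_0$. Differentiability at the edges of the percolation cone, including the critical case, is therefore a consequence of the proof and not an input to it.

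\end{document}
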